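\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sequences $(c_n)_{n\in\NN}$ along which all continuous $\times p$-invariant measures equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is a set of positive integers $c$, of lower density arbitrarily close to $1$, along which the dilates by $c$ of every continuous $\times p$-invariant probability measure on the circle converge to Lebesgue measure. No assumption on the entropy is made. This gives a negative answer to a question of C.\ Badea and S.\ Grivaux.
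\end{abstract}

\section{Introduction and statement of results}

\begin{defi}
Let $\lambda$ be Lebesgue measure on $\TT=\mathbb{R}/\ZZ$, let $T_n(x)=nx$, and let $p\ge2$ be an integer. A strictly increasing sequence $(c_n)_{n\in\NN}$ of positive integers is called \emph{$p$-universal} if
$$
T_{c_n}\mu\longrightarrow\lambda \qquad\text{weakly, as } n\to\infty,
$$
for every continuous (i.e., non-atomic) Borel probability measure $\mu$ on $\TT$ with $T_p\mu=\mu$.
\end{defi}

We write $e(x)=e^{2\pi ix}$ and $\widehat\mu(n)=\int e(nx)\,d\mu(x)$, and $\|\cdot\|$ is the distance to the nearest integer. For $h\ne0$ the measure $T_h\mu$ is again continuous and $T_p$-invariant, and $\widehat{T_c\mu}(h)=\widehat{T_h\mu}(c)$. So a sequence is $p$-universal if and only if $\widehat\mu(c_n)\to0$ for all measures $\mu$ in Definition 1.

The interest in this property comes from Furstenberg's problem on measures which are invariant under two multiplicatively independent integers $p$ and $b$, cf.\ \cite{Fu,Ly,Ru}. One form of his conjecture, recorded by Lyons \cite{Ly}, states that $(b^n)_{n\in\NN}$ is $p$-universal. For measures of positive entropy a good deal is known in this direction:

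\begin{theo}[in \cite{JR}]
Let $p,b\ge2$ be multiplicatively independent, and let $\mu$ be $T_p$-invariant, ergodic and of positive entropy. Then $T_{b^n}\mu\to\lambda$ along a set of exponents $n$ of density one.
\end{theo}

Pointwise versions and results for other sequences of multipliers can be found in \cite{HS,Ho,LMP,Me}. They also require positive entropy. Without this assumption, Hochman \cite{Hoc} recently proved that $(b^nx)_{n\in\NN}$ is dense for $\mu$-almost every $x$ whenever $\mu$ is continuous. The conjectured convergence, however, was disproved by Badea and Grivaux:

\begin{theo}[in \cite{BG}]
Let $p,b\ge2$ be multiplicatively independent. The continuous measures $\mu$ with $\limsup_{n\to\infty}|\widehat\mu(b^n)|>0$ form a residual subset of the space of $T_p$-invariant probability measures.
\end{theo}

Their argument applies to further classes of sequences, but not to all. They ask whether the same phenomenon occurs along \textbf{every} strictly increasing sequence of integers, see \cite[Questions 5.5 and 5.6]{BG}. To our knowledge, no $p$-universal sequence was known to exist. By Wiener's lemma each single continuous measure has Fourier coefficients tending to zero along a set of density one, but this set depends on the measure, and there are uncountably many measures to consider.

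Our purpose is to answer the question in the negative. There are sequences along which \textbf{no} continuous invariant measure has large Fourier coefficients, and they may contain most integers:

\begin{theorem}
Let $\cA$ be either $\NN$ or the set of primes, and let $0<\varepsilon<1$. There is a set $\cG\subset\cA$ with
$$
\#(\cG\cap[1,X])\ge(1-\varepsilon)\,\#(\cA\cap[1,X])\qquad\text{for all }X\ge1
$$
and with the following property. For \textbf{every} $p\ge2$, \textbf{every} continuous $T_p$-invariant probability measure $\mu$ and every non-constant $P\in\ZZ[t]$,
$$
\lim_{c\to\infty,\ c\in\cG}\widehat\mu\big(P(c)\big)=0 .
$$
\end{theorem}

\begin{coro}
Every strictly increasing sequence $(c_n)_{n\in\NN}$ in $\cG$ is $p$-universal for all $p\ge2$. Moreover, for each $\mu$ as in Theorem 1:
\begin{itemize}
\item[(i)] for every $d\ge1$, the distribution of $(x,c_nx,c_n^2x,\dots,c_n^dx)$ under $\mu$ converges to $\mu\otimes\lambda^{\otimes d}$;
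\item[(ii)] the sequence $(c_nx)_{n\in\NN}$ is dense in $\TT$ for $\mu$-almost every $x$.
\end{itemize}
\end{coro}

The loss of a proportion $\varepsilon$ cannot be avoided. This follows from the Baire category argument of \cite{BG}, which we reproduce in the following form:

\begin{theorem}
Let $(c_n)_{n\in\NN}$ be $p$-universal. Then for every $r\in\ZZ$ there is an $M\ge1$ such that $c_n\equiv r \pmod M$ for only finitely many $n$. In particular, the sequence has upper density less than $1$ and unbounded gaps.
\end{theorem}

Our set $\cG$ is obtained by averaging, and we do not know whether the integers $2^i3^j$ contain a $2$-universal sequence. If they do, then $\lambda$ is the only continuous probability measure invariant under both $T_2$ and $T_3$.

For the proof we attach to each integer $c$ a number $\Phi(c)$ which does not depend on $\mu$. It counts, with suitable weights, the fractions whose multiple by $P(c)$ has a badly distributed orbit under $T_p$.

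The weights come from a standard construction in universal coding, cf.\ \cite{Ry,Sh}. Identify $\TT$ with $[0,1)$, write $x_1x_2\dots$ for the digits of $x$ in base $p$, and let $J_k(x)$ be the interval $[jp^{-k},(j+1)p^{-k})$, $j\in\ZZ$, containing $x$. We call it an interval of \emph{level} $k$. A \emph{rule of order} $m\ge1$ assigns to each word $w$ of $m$ digits a probability vector $\theta(\cdot\,|\,w)$ on the digits, with positive rational entries. Let $\nu_\theta$ be the distribution of the number whose first $m$ digits are uniform and whose later digits are drawn according to $\theta$, given the preceding $m$ digits. Enumerate the rules of all orders as $\theta_1,\theta_2,\dots$ and put
$$
\nu:=\sum_{i\ge1}2^{-i}\nu_{\theta_i}.
$$
This probability measure depends only on $p$.

Now fix a polynomial $P\in\ZZ[t]$ of degree $d\ge1$ and a number $0<\delta<1/10$, and set
$$
\sigma:=\frac{\delta}{d\,2^{d+1}},\qquad \kappa:=\frac{\sigma\delta}{16\log p}.
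$$
For integers $q\ge p^4$ let
$$
\ell(q):=\Big\lfloor \tfrac14\log_pq\Big\rfloor,\qquad
k(q):=\lfloor2\log_pq\rfloor,\qquad
S_q(x):=\frac1{\ell(q)}\sum_{j=0}^{\ell(q)-1}e(p^jx).
$$

\begin{defi}
A reduced fraction $a/q\in\TT$ with $q\ge p^4$ is \emph{biased for} $c\in\NN$ if $|S_q(P(c)a/q)|>\delta$. Let $I(a/q)$ be the union of those intervals of level $k(q)$ which contain a point $x$ with $\|x-a/q\|\le q^{-2}$. We define
$$
\Phi(c)=\Phi_{p,P,\delta}(c):=\sum_{\substack{a/q\text{ biased for }c\\ p^4\le q\le c^{d-\delta}}}q^{\kappa/2}\,\nu\big(I(a/q)\big).
$$
\end{defi}

With $A(X):=\#(\cA\cap[1,X])$, Theorem 1 is a consequence of the next two statements.

\begin{prop}
There is a constant $C=C(p,P,\delta)>0$ such that
$$
\sum_{c\in\cA,\ c\le X}\Phi(c)\le C\,A(X)\qquad\text{for all }X\ge1.
$$
\end{prop}

\begin{prop}
If $c_1<c_2<\dots$ and the sequence $(\Phi(c_n))_{n\in\NN}$ is bounded, then
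$$
\limsup_{n\to\infty}\big|\widehat\mu(P(c_n))\big|\le7\delta
$$
for every continuous $T_p$-invariant probability measure $\mu$.
\end{prop}

\section{Proof of Theorem 1}

We first deduce the theorem from the two propositions. Enumerate the countably many triples $(p,P,\delta)$ with $\delta\in\{1/11,1/12,\dots\}$. Let $\Phi_i$ be the function and $C_i$ the constant belonging to the $i$-th triple, and put
$$
\cG:=\big\{c\in\cA:\ \Phi_i(c)\le2^iC_i/\varepsilon\ \text{ for all }i\ge1\big\}.
$$
By Proposition 1, the $i$-th condition excludes at most $2^{-i}\varepsilon A(X)$ elements of $\cA\cap[1,X]$. So $\cG$ has the required size. Each $\Phi_i$ is bounded on $\cG$, and Proposition 2 with $\delta\to0$ gives the convergence.

From now on $p,P,\delta$ are fixed, implied constants may depend on them, and $T:=T_p$.

\medskip
We begin with Proposition 1, where we may assume that $X$ is an integer. The main point is that a given fraction is rarely biased.

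\medskip\noindent
\textit{Property 1. If $a/q$ is reduced and $p^4\le q\le X^{d-\delta}$, then}
$$
\#\{c\in\cA:\ c\le X,\ a/q\text{ is biased for }c\}\ll q^{-\kappa}(\log q)\,A(X).
$$

Put $N:=\min(q,X)$. We claim that
\begin{equation}\label{weyl}
\Big|\frac1N\sum_{c=1}^Ne\Big(\frac{kaP(c)}q\Big)\Big|\ll q^{-\sigma}
\qquad\text{for all integers }0<|k|\le q^{1/4}.
\end{equation}
Let $u$ be the leading coefficient of $P$ and $q'$ the reduced denominator of $kau/q$. Then $q^{3/4}/|u|\le q'\le q$. If $d=1$, then $N=q$ and the sum vanishes unless $q'=1$. In that case $q\le|u|^{4/3}$, and \eqref{weyl} is trivial. If $d\ge2$, Weyl's inequality \cite[Lemma 2.4]{Va} bounds the left side of \eqref{weyl} by
$$
\ll N^{\sigma}\Big(\frac1{q'}+\frac1N+\frac{q'}{N^d}\Big)^{2^{1-d}}.
$$
We have $N\ge q^{1/d}$. Further, $q'/N^d\le1/q$ if $N=q$, and $q'/N^d\le X^{-\delta}\le q^{-\delta/d}$ if $N=X$. Thus all three terms in the bracket are $\ll q^{-\delta/d}$. The bound is therefore $\ll q^{\sigma-4\sigma}$, which proves \eqref{weyl}.

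Next we use Riesz products, as in the classical tail estimates for lacunary series. Write $\ell=\ell(q)$, and for $\psi\in\{0,\pi/2,\pi,3\pi/2\}$ consider the positive function
$$
R_\psi(x):=\prod_{j=0}^{\ell-1}\big(1+\sigma\cos(2\pi p^jx+\psi)\big).
$$
Expanding the product gives the term $1$ and multiples of $e(kx)$, where $k=\sum_j\epsilon_jp^j$ with $\epsilon_j\in\{0,\pm1\}$ not all zero. Since $p^j>\sum_{i<j}p^i$, these frequencies satisfy $0<|k|<p^\ell\le q^{1/4}$. The absolute values of the coefficients add up to $(1+\sigma)^\ell\le q^\sigma$. Hence \eqref{weyl} yields
\begin{equation}\label{mean}
\frac1N\sum_{c=1}^NR_\psi\big(P(c)a/q\big)\ll1 .
\end{equation}
If $|S_q(x)|>\delta$, then $\sum_j\cos(2\pi p^jx+\psi)>\delta\ell/2$ for one of the four values of $\psi$. We have $\sigma\le\delta/4$, and $\log(1+s)\ge s-s^2$ for $|s|\le1/2$. So for this $\psi$
$$
\log R_\psi(x)\ge\frac{\sigma\delta\ell}2-\sigma^2\ell\ge\frac{\sigma\delta\ell}4\ge\kappa\log q-1 .
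$$
By \eqref{mean}, the fraction $a/q$ is biased for $\ll Nq^{-\kappa}$ integers $c\le N$.

Whether $a/q$ is biased for $c$ depends only on $c$ modulo $q$. Thus, if $q\le X$, the integers in question fill $\ll q^{1-\kappa}$ residue classes. Whether or not $q\le X$, there are $\ll Xq^{-\kappa}$ of them up to $X$. This settles the case $\cA=\NN$. It also settles the case of the primes when $q>\sqrt X$, because then $X\ll A(X)\log q$.

For $q\le\sqrt X$ we apply the Brun--Titchmarsh inequality \cite{MV}: a reduced class modulo $q$ contains at most $2X/(\varphi(q)\log(X/q))$ primes up to $X$. Any other class contains at most one prime. So each class contains $\ll A(X)(\log q)/q$ primes up to $X$, and Property 1 follows.

\medskip
An interval of level $k(q)$ has length less than $p/q^2$. Hence all points of $I(a/q)$ lie within $(p+1)/q^2$ of $a/q$. Distinct fractions with $2^i\le q<2^{i+1}$ are at least $4^{-i-1}$ apart, so no point belongs to more than $8p+9$ of the corresponding sets $I(a/q)$. Consequently
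$$
\sum_{2^i\le q<2^{i+1}}\ \sum_{a}\nu\big(I(a/q)\big)\le8p+9 .
$$
Interchanging the order of summation and using Property 1, we obtain
$$
\sum_{c\in\cA,\ c\le X}\Phi(c)\ll A(X)\sum_{a/q}q^{-\kappa/2}(\log q)\,\nu\big(I(a/q)\big)
\ll A(X)\sum_{i\ge1}i\,2^{-i\kappa/2}\ll A(X).
$$
This proves Proposition 1.

\medskip
For Proposition 2 we need two more facts. The first is the well-known universality of $\nu$, cf.\ \cite{Ry,Sh}. We include the short proof.

\medskip\noindent
\textit{Property 2. If $\mu$ is a $T$-invariant ergodic probability measure, then for $\mu$-almost every $x$}
$$
\limsup_{k\to\infty}\frac1k\log\frac{\mu(J_k(x))}{\nu(J_k(x))}\le0 .
$$

Let $h$ be the entropy of $\mu$. By the Shannon--McMillan--Breiman theorem, $-\frac1k\log\mu(J_k(x))\to h$ almost everywhere. Let $\theta$ be a rule of order $m$. The measure $\nu_\theta$ has no atoms, so for $k>m$
$$
\nu_\theta(J_k(x))=p^{-m}\prod_{j=1}^{k-m}\theta(x_{j+m}\,|\,x_j\dots x_{j+m-1}).
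$$
The ergodic theorem then gives, almost everywhere,
$$
-\frac1k\log\nu_\theta(J_k(x))\longrightarrow
h_\theta:=-\int\log\theta(y_{m+1}\,|\,y_1\dots y_m)\,d\mu(y).
$$
The infimum of $h_\theta$ over the rules of order $m$ is the conditional entropy under $\mu$ of the $(m+1)$-st digit given the first $m$ digits. This tends to $h$ as $m\to\infty$. Since $\nu\ge2^{-i}\nu_{\theta_i}$, the upper limit in Property 2 is at most $\inf_ih_{\theta_i}-h=0$.

\medskip
The second fact removes the points which are close, but not close enough, to a fraction with small denominator. Let $F_c\subset\TT$ be the set of rationals with denominator at most $c^{2\delta}$, and let
$$
W_c:=\big\{x\in\TT:\ c^{-d-\delta}<\dist(x,F_c)\le c^{-d+\delta}\big\}.
$$

\noindent
\textit{Property 3. For all sufficiently large $c$, every $T$-invariant probability measure $\mu$ satisfies $\mu(W_c)\le6\delta$.}

\medskip
We have $TF_c\subset F_c$, and distinct points of $F_c$ are at least $c^{-4\delta}$ apart. For large $c$ there is an integer $m$ with $c^{2\delta}\le p^m\le c^{3\delta}$. Put $s:=\lfloor1/(6\delta)\rfloor$. Write a point $x\in W_c$ as $y+\beta$, with $y\in F_c$ and $|\beta|=\dist(x,F_c)$. For $1\le i\le s$ we have $T^{im}x=T^{im}y+p^{im}\beta$ and
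$$
c^{-d+\delta}<p^{im}|\beta|\le c^{1/2-d+\delta}<\tfrac12c^{-4\delta}.
$$
The last inequality holds for large $c$ because $\delta<1/10$. Therefore $\dist(T^{im}x,F_c)=p^{im}|\beta|$, and $T^{im}x\notin W_c$. It follows that the sets $T^{-im}W_c$, $0\le i\le s$, are pairwise disjoint. They all have the same measure, so $\mu(W_c)\le1/(s+1)\le6\delta$.

\medskip
We can now prove Proposition 2. A continuous measure vanishes on the countable set $\QQ/\ZZ$, and so do almost all of its ergodic components. By the ergodic decomposition and Fatou's lemma it suffices to treat an ergodic $\mu$ with $\mu(\QQ/\ZZ)=0$.

Let $R$ be an upper bound for the numbers $\Phi(c_n)$. Choose $B$ with $|P(c)|\le Bc^d$ for all $c\ge1$, and let $\eta>0$. By Property 2 and $k(q)\le3\log q$, the sets
$$
Y(q_0):=\big\{x:\ \mu(J_{k(q)}(x))\le q^{\kappa/4}\,\nu(J_{k(q)}(x))\ \text{ for all }q\ge q_0\big\}
$$
increase to a set of full $\mu$-measure as $q_0\to\infty$. We fix $q_0\ge p^4$ so large that, with $Y:=Y(q_0)$,
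\begin{equation}\label{qzero}
\mu(Y)\ge1-\eta,\qquad Rq_0^{-\kappa/4}\le\eta,\qquad 2\pi Bq_0^{-1/4}\le\eta .
\end{equation}

Let $c=c_n$ with $n$ large, and put $Q:=c^{d-\delta}$. Let $E_1$ be the set of points within $1/Q$ of a rational with denominator less than $q_0$. As $n\to\infty$ these sets decrease to a finite set of rationals. Hence $\mu(E_1)\le\eta$ for large $n$.

Let $E_2$ be the union of the sets $I(a/q)$ over the fractions with $q_0\le q\le Q$ which are biased for $c$. Each $I(a/q)$ is a disjoint union of intervals $J$ of level $k(q)$, and $\mu(J)\le q^{\kappa/4}\nu(J)$ whenever $J$ meets $Y$. Thus
$$
\mu(E_2\cap Y)\le\sum_{\substack{a/q\text{ biased for }c\\ q_0\le q\le Q}}q^{\kappa/4}\,\nu\big(I(a/q)\big)
\le q_0^{-\kappa/4}\,\Phi(c)\le\eta .
$$
Together with \eqref{qzero} and Property 3, this shows that
\begin{equation}\label{E}
E:=E_1\cup E_2\cup W_c\cup(\TT\setminus Y)\quad\text{satisfies}\quad\mu(E)\le6\delta+3\eta .
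\end{equation}

Take any $x\notin E$. By Dirichlet's theorem there is a reduced fraction $a/q$ with
$$
q\le Q,\qquad\|x-a/q\|\le\frac1{qQ}\le\frac1{q^2}.
$$
Since $x\notin E_1$, we have $q\ge q_0$. Since $x\in I(a/q)$ and $x\notin E_2$, the fraction is not biased for $c$. Moreover,
\begin{equation}\label{close}
\|x-a/q\|\le q^{-1/2}c^{-d}.
\end{equation}
Indeed, if $q\ge c^{2\delta}$, then $1/(qQ)=c^{\delta-d}/q\le q^{-1/2}c^{-d}$. If $q<c^{2\delta}$, then $a/q\in F_c$ and $\|x-a/q\|\le c^{-d+\delta}<\frac12c^{-4\delta}$, so $a/q$ is the point of $F_c$ nearest to $x$. Then $x\notin W_c$ forces $\|x-a/q\|\le c^{-d-\delta}\le q^{-1/2}c^{-d}$.

For $0\le j<\ell(q)$ we have $p^j\le q^{1/4}$, so \eqref{close} and \eqref{qzero} give
$$
\big|e(p^jP(c)x)-e(p^jP(c)a/q)\big|\le2\pi Bq^{-1/4}\le\eta .
$$
Hence $|S_q(P(c)x)|\le\delta+\eta$. Put $f(x):=e(P(c)x)$ and $L:=\lfloor\frac14\log_pQ\rfloor$. We have shown that for each $x\notin E$ there is an integer $1\le\ell_x\le L$ with
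\begin{equation}\label{block}
\Big|\sum_{j=0}^{\ell_x-1}f(T^jx)\Big|\le(\delta+\eta)\,\ell_x .
\end{equation}

It remains to pass from these averages of varying length to the integral of $f$. We cut orbits into blocks, as in the proof of the ergodic theorem in \cite{KW}. Let $x\in\TT$ and $K\in\NN$, and go through the indices $0,\dots,K-1$ from left to right. If the current index $j$ has $T^jx\in E$, it forms a block by itself. Otherwise it starts a block of length $\ell_{T^jx}$. We stop when the next block would go beyond $K-1$, which leaves fewer than $L$ indices. By \eqref{block} and $|f|=1$,
$$
\Big|\sum_{j=0}^{K-1}f(T^jx)\Big|\le(\delta+\eta)K+\sum_{j=0}^{K-1}\mathbf 1_E(T^jx)+L .
$$
Integrate with respect to $\mu$, divide by $K$ and let $K\to\infty$. The invariance of $\mu$ and \eqref{E} give
$$
\big|\widehat\mu(P(c_n))\big|=\Big|\int f\,d\mu\Big|\le\delta+\eta+\mu(E)\le7\delta+4\eta
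$$
for all large $n$. As $\eta>0$ was arbitrary, Proposition 2 follows, and with it Theorem 1.

\section{Proofs of Corollary 1 and Theorem 2}

The Fourier coefficient at $(h_0,\dots,h_d)$ of the distribution in part (i) of the corollary is
$$
\widehat\mu(h_0+h_1c_n+\dots+h_dc_n^d).
$$
It equals $\widehat\mu(h_0)$ if $h_1=\dots=h_d=0$, and otherwise it tends to zero by Theorem 1. This proves (i), and in particular the sequence is $p$-universal.

The case $d=1$ shows that $\int g(x)e(hc_nx)\,d\mu(x)\to0$ for $h\ne0$ and all trigonometric polynomials $g$. By density the same holds for all $g\in L^1(\mu)$. Hence $T_{c_n}(\mu|_Z)\to\mu(Z)\lambda$ weakly for every Borel set $Z$. Let $V$ be a non-empty open arc, and let $Z$ be the set of $x$ with $c_nx\notin V$ for all $n$. The measures $T_{c_n}(\mu|_Z)$ vanish on $V$, so $\mu(Z)\lambda(V)=0$. Letting $V$ run through the arcs with rational endpoints gives (ii).

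\medskip
For Theorem 2, let $\mathcal M$ be the compact metrizable space of $T_p$-invariant probability measures. We use the following results of Sigmund \cite{Si}, see also \cite{BG}: the uniform measures on periodic orbits are dense in $\mathcal M$, and the continuous measures are residual in $\mathcal M$.

Suppose that $r$ is an integer such that, for every $M$, infinitely many $c_n$ are congruent to $r$ modulo $M$. The set
$$
U:=\{\mu\in\mathcal M:\ |\widehat\mu(r)|>1/2\}
$$
is open, and it contains the point mass at $0$. For $N\ge1$ let $U_N$ be the open set of those $\mu\in U$ for which $|\widehat\mu(c_n)|>1/2$ for some $n\ge N$.

A measure on a periodic orbit is supported on $\frac1M\ZZ/\ZZ$ for some $M$, so its Fourier coefficients have period $M$. Therefore $U_N$ contains all such measures in $U$, and it is dense in $U$. By Baire's theorem some continuous measure lies in every $U_N$. This contradicts the $p$-universality of $(c_n)_{n\in\NN}$.

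Thus each $r$ has a modulus $M_r$ as claimed. The case $r=0$ shows that the upper density is at most $1-1/M_0$. Finally, for $g\ge1$ and $M=M_1\cdots M_g$, the interval $[jM+1,jM+g]$ contains no term of the sequence once $j$ is large. So the gaps are unbounded.

\end{document}
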